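\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Consumer Privacy and the Competitive Limit\\ of Serial Monopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer buys storable goods from $n$ monopolists in turn. Each seller knows her tastes and may offer any nonlinear tariff. We study this market as visits become frequent. If sellers observe past purchases, the consumer gets no surplus, and welfare converges to what the first seller would generate alone. If purchases are private, an equilibrium exists, and in every equilibrium welfare converges to the first best while the combined profit of the later sellers vanishes. A consumer who arrives well stocked receives the entire surplus, whether or not sellers know her tastes. The results cover any number of goods and need no single-crossing condition. They also need little privacy: sellers may observe her inventory with noise that shrinks like $n^{-\gamma}$, for any $\gamma<1/2$.
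\end{abstract}

\section{Introduction}

Do stores that a shopper visits on different days compete with each other? Does the answer depend on whether they know what is in her refrigerator? At the counter, she faces a monopolist. Yet most goods keep for a while, so today's store could supply what she would otherwise buy tomorrow. If this possibility disciplines prices, a market can be competitive even though no consumer ever holds two offers at once. If purchase records weaken that discipline, then rules on consumer data are part of competition policy.

\citet{BR} introduced a model of such a market, which they call serial monopoly. With two sellers and identical consumers, they show that keeping the first purchase private raises welfare. The improvement is partial, and it goes entirely to the second seller. Their analysis leaves open how much privacy matters to a consumer who shops again and again. With many sellers, each one screens a multidimensional history, and the consumer's willingness to pay depends on all later tariffs. Explicit solutions appear to be out of reach.

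We answer the question without solving for equilibrium. A consumer meets $n$ sellers over a fixed interval of time. There may be many goods, and they may be substitutes or complements. Utility is smooth and concave, and purchases of the same good at nearby dates are close substitutes. Sellers may offer arbitrary menus, and everyone may randomize.

Suppose first that sellers observe the consumer's tastes and past purchases. Each then discriminates perfectly, but the result is far from efficient. The consumer gets nothing, and all sellers after the first together add only $O(1/n)$ to welfare. Trade with them can be large, but its gains are dissipated.

Our main result, Theorem~\ref{t:main}, shows that privacy produces the competitive outcome. When tastes are known and purchases are private, welfare in \emph{every} equilibrium is within $O(\ln n/\sqrt n)$ of the first best. The sellers after the first together earn $O(\ln^2 n/n)$. Suppose in addition that the consumer arrives well stocked, so that efficiency calls for no purchase on the opening date. Then the first seller's profit vanishes too, and she receives the whole first-best surplus. In that case it does not matter what sellers know about her tastes. Thus privacy can move a market from realizing none of the gains from trade to realizing all of them.

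Full secrecy is not needed. The same limit obtains if sellers receive differentially private signals of past purchases. The noise may even vanish, at any rate $n^{-\gamma}$ with $\gamma<1/2$, so that sellers learn the consumer's inventory almost exactly. By contrast, one exact bit per seller can sustain the dissipation.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:model} presents the model and the observable benchmark. Section~\ref{sec:private} treats private transactions, and Section~\ref{sec:conc} concludes. The appendix contains the proofs omitted from the text.

\section{Related literature}\label{sec:lit}

Our starting point is \citet{BR}. They identify the distortion under observability: a purchase is valued as if the consumer would never buy again. Under privacy they characterize an essentially unique equilibrium, assuming two sellers and one-dimensional purchases that are strict substitutes or strict complements. There, privacy leaves the joint payoff of the consumer and the first seller unchanged. With many sellers, we find that it raises this payoff to the first best.

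The closest result in spirit is due to \citet{Lauermann}. He studies steady states of a large matching market for an indivisible good. With small frictions, trade is efficient when valuations are private, but can be inefficient when they are observed. Private information is exogenous in his model. In ours, sellers may know tastes exactly, and only the consumer's own actions are hidden. We also allow multiproduct tariffs and impose no stationarity. \citet{Gul} shows that hidden investment, combined with frequent offers from one seller, solves the hold-up problem. \citet{Lau} and \citet{NT19,NT26} study partial information in hold-up problems with one seller.

The monopoly outcome under sequential search is due to \citet{Diamond}. \citet{KayaLiu} and \citet{FOS} compare public and private offers when one trader meets a sequence of partners to trade a single unit. \citet{Anton} show that storability lets oligopolists take future sales from each other. That motive drives our bound on profits. The dissipation in our benchmark resembles the finding of \citet{DeMarzoHe} that a borrower who trades continuously without commitment gains nothing from trading. Our preferences follow \citet{HHK}.

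Much of the economics of privacy concerns information about persistent tastes; see \citet{CP}, \citet{BBM} and the survey by \citet{ATW}. Our measure of privacy is the metric version \citep{CABP} of differential privacy \citep{DMNS}. \citet{CLPR} show that stronger differential privacy can have perverse equilibrium effects. The idea that a little noise can undo the strategic effects of observability goes back to \citet{Bagwell}. \citet{PRU} use differential privacy to limit equilibrium behavior in repeated games.

We borrow three techniques. Lemma~\ref{l:tie} is the discounting argument of \citet{MP}. The existence proof treats tie-breaking as endogenous, in the manner of \citet{SZ}. The likelihood ratio bound behind Lemma~\ref{l:mimic} is a standard composition estimate for differential privacy \citep{DRV,BS}.

\section{The model}\label{sec:model}

There are $d$ goods and $n\ge2$ sellers. The consumer meets seller $i$ once, at date $t_i=(i-1)/n$. She buys a bundle $y_i\in\R^d_+$ and pays $p_i\ge0$.

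To compare markets with different $n$, we define preferences over \emph{plans}, which are finite nonnegative $\R^d$-valued measures on $[0,1]$. Let $\delta_i$ be the unit mass at $t_i$, and let $H_i$ be the set of plans supported on $\{t_1,\dots,t_i\}$. The history after period $i$ is $z_i=\sum_{j\le i}y_j\delta_j$, with $z_0=0$. We write $z=z_n$. The consumer's payoff is
\[
u_\theta(z)-\sum_{i}p_i .
\]
She knows her type $\theta$, which is drawn from a full-support prior on a finite set. The vector of unit costs at date $t$ is $k(t)$. The \emph{markup} of an item $(y,p)$ sold by seller $i$ is $p-k(t_i)\cdot y$. We denote his realized markup by $\pi_i$ and his expected profit by $\Pi_i=\E\pi_i$.

For a vector, $|y|$ is the sum of the absolute values of its components. For a signed vector measure $\xi$, let $|\xi|$ be its total variation and let $\langle g,\xi\rangle=\int g\cdot d\xi$. Let $\|\xi\|$ be the supremum of $\langle g,\xi\rangle$ over functions $g$ whose components are bounded by $1$ in absolute value and are $1$-Lipschitz. Then
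\[
\|\xi\|\le|\xi|\qquad\text{and}\qquad \|y\delta_i-y\delta_j\|\le |y|\,|i-j|/n .
\]
The norm $\|\cdot\|$ metrizes weak convergence of plans, so the plans with mass at most a given number form a compact set.

Preferences and costs do not depend on $n$. We assume that there are constants $B,L,\kappa>0$ such that the following hold for every $\theta$.
\begin{enumerate}
\item[\textbf{A1}:] $u_\theta$ is concave, $u_\theta(0)=0$ and $0\le u_\theta\le B$. Every unit cost is at least $\kappa$.
\item[\textbf{A2}:] Each plan $h$ has a marginal utility $u_\theta'(h):[0,1]\to\R^d$ such that, whenever $h+\xi$ is a plan,
$|u_\theta(h+\xi)-u_\theta(h)-\langle u_\theta'(h),\xi\rangle|\le L|\xi|^2$.
\item[\textbf{A3}:] The components of $u'_\theta(h)$ and of $k$ are bounded by $L$ in absolute value and are $L$-Lipschitz in the date.
\end{enumerate}
Assumption A3 says that buying slightly earlier or later makes little difference. The leading example is, up to an additive constant,
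\[
u_\theta(h)=\int_0^1 f_\theta(t,x_t)\,dt,\qquad x_t=x^0_t+\int_{[0,t]}K(t,s)\,dh(s).
\]
Here $x_t\ge0$ is a vector of inventories or acquired tastes, and $K$ is a nonnegative Lipschitz matrix that describes depreciation. The flow utility $f_\theta$ is bounded and concave in $x$, with bounded first and second derivatives. Its cross derivatives may have any sign. Discounting can be included in $f_\theta$ and $k$.

Social surplus is $v_\theta(h)=u_\theta(h)-\langle k,h\rangle$, and $v'_\theta(h)=u'_\theta(h)-k$. We usually suppress $\theta$. Assumptions A1--A3 give
\begin{gather}
\langle v'(h),\xi\rangle-L|\xi|^2\ \le\ v(h+\xi)-v(h)\ \le\ \langle v'(h),\xi\rangle,\label{e:taylor}\\
|v(h+\xi)-v(h)|\le 2L\|\xi\|.\label{e:lip}
\end{gather}
Let $\bar y=B/\kappa$. Plans with mass above $\bar y$ have negative surplus. Hence each type has an efficient plan $z^*_\theta$, with $|z_\theta^*|\le\bar y$. Write $v^*_\theta=v_\theta(z^*_\theta)$. First-best welfare is $W^*=\E v^*_\theta$, and equilibrium welfare is $W=\E v_\theta(z)$.

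Seller $i$ observes only a signal $s_i$. Given the type and all earlier play, the signal has distribution $\phi_i(\cdot\mid\theta,z_{i-1})$. The first seller's signal distribution $\phi_1$ does not depend on $n$. After seeing his signal, a seller offers a possibly random \emph{menu} $M_i$. A menu is a compact set of items $(y,p)\in\R^d_+\times\R_+$ that contains $(0,0)$. Sellers randomize independently.

Given the sellers' strategies, set $V_n=v$ and, for $h\in H_{i-1}$,
\begin{equation}\label{e:bellman}
V_{i-1}(h)=\E\max_{(y,p)\in M_i}\bigl\{V_i(h+y\delta_i)-(p-k(t_i)\cdot y)\bigr\}.
\end{equation}
The expectation is over seller $i$'s signal and menu at $(\theta,h)$. Thus $V_i(h)+\langle k,h\rangle$ is the largest expected utility, net of future payments, that the consumer can obtain after period $i$. It lies in $[0,B]$. Since she can decline to buy,
\begin{equation}\label{e:skip}
V_i(h)\ge V_j(h)\qquad\text{for } i\le j \text{ and } h\in H_i .
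\end{equation}

In an \emph{equilibrium}, the consumer chooses a maximizer in \eqref{e:bellman} from every menu after every history. She may break ties in any way. Each seller maximizes his expected profit after every signal that has positive probability.

We write $\E_i$ for expectation given the type and play through period $i$. The analysis rests on three random variables:
\begin{align*}
S_i&=\sup_{y\ge0}V_i(z_{i-1}+y\delta_i)-V_i(z_{i-1}) &&\text{(available surplus)},\\
R_i&=V_i(z_i)-\pi_i-V_i(z_{i-1}) &&\text{(consumer's rent)},\\
D_i&=\sup_{y\ge0}V_i(z_{i-1}+y\delta_i)-V_i(z_i) &&\text{(distortion)}.
\end{align*}
They satisfy
\begin{equation}\label{e:split}
S_i=\pi_i+R_i+D_i,\qquad R_i\ge0,\qquad D_i\ge0,\qquad 0\le S_i\le B .
\end{equation}
Only bundles with $|y|\le\bar y$ matter in the suprema. The \emph{two-part tariff with fee $F>0$} consists of $(0,0)$ and all these bundles at markup $F$. The consumer pays the fee whenever $S_i>F$.

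\subsection{Observable consumption}

Suppose that seller $i$ observes $(\theta,z_{i-1})$. As usual, we then require him to optimize after every type and history. Let
\[
W^o=\E\max_{y\ge0}v_\theta(y\delta_1)
\]
be the largest welfare attainable with the first seller alone. It does not depend on $n$.

\begin{proposition}\label{p:obs}
With observable consumption, an equilibrium exists. In every equilibrium the consumer's payoff is zero, and $W^o\le W\le W^o+2L\bar y/n$.
\end{proposition}

\begin{proof}
Suppose that $V_i=v$, as is true for $i=n$. Seller $i$ knows $S_i$ and can secure any smaller profit. By \eqref{e:split}, $\pi_i=S_i$ and $R_i=D_i=0$ after every history. Hence $V_{i-1}=v$, and the argument applies to all $i$ by induction. Conversely, it is an equilibrium for each seller to offer a surplus-maximizing bundle at markup $S_i$, and for the consumer to accept.

It follows that $\Pi_1=W^o$ and $v(z)=\sum_i\pi_i\ge0$. So the consumer's payoff is zero and $|z|\le\bar y$. For $i\ge2$, inequality \eqref{e:lip} and $D_{i-1}=0$ give
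\[
\pi_i=v(z_{i-1}+y_i\delta_i)-v(z_{i-1})
\le v(z_{i-1}+y_i\delta_{i-1})-v(z_{i-1})+\frac{2L|y_i|}{n}\le\frac{2L|y_i|}{n}.
\]
Summing over $i\ge2$ completes the proof.
\end{proof}

The consumer expects no rent in the future. Each seller therefore stocks her up as if he were the last, and leaves almost no gains from trade to his successor.

\section{Private transactions}\label{sec:private}

Let $\Lambda\ge0$. We call transactions \emph{$\Lambda$-private} if each seller has finitely many possible signals and
\begin{equation}\label{e:dp}
\phi_i(s\mid\theta,h)\le \exp(\Lambda\|h-h'\|)\,\phi_i(s\mid\theta,h')
\end{equation}
for all $i,s,\theta$ and all $h,h'\in H_{i-1}$. Full privacy of purchases is the case $\Lambda=0$. Condition \eqref{e:dp} does not limit what sellers know about the type.

For example, a seller might learn $\theta$ together with a weighted sum $\langle w,z_{i-1}\rangle$ of past purchases, such as a suitably scaled inventory. Suppose that the weights are bounded by $1$ and are $1$-Lipschitz. If Laplace noise of scale $1/\Lambda$ is added and the result is rounded to a finite grid, then \eqref{e:dp} holds.

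Under \eqref{e:dp}, no deviation can produce a signal that has probability zero in equilibrium, so off-path beliefs play no role. The functions $\phi_i$ are continuous in $h$. By induction in \eqref{e:bellman}, so are the functions $V_i$.

\subsection{Existence of equilibrium}

We first show that a seller can almost obtain favorable tie-breaking. Fix a seller $i$, a type and a history. Let $\hat\pi(M)$ and $\check\pi(M)$ be the largest and smallest markups among the consumer's optimal items in $M$. Let
\[
I_i=\{(y,p):\ y\ge0,\ k(t_i)\cdot y\le p\le B\}.
\]
Items in this compact set have $|y|\le\bar y$. For $\epsilon\in(0,1)$, let $M^\epsilon$ be the menu obtained from $M\cap I_i$ by multiplying every markup by $1-\epsilon$.

\begin{lemma}\label{l:tie}
For every menu $M$, we have $\check\pi(M^\epsilon)\ge(1-\epsilon)\hat\pi(M)^+$.
\end{lemma}

\begin{proof}
Markups in $M^\epsilon$ are nonnegative, so suppose that $\hat\pi(M)>0$. An optimal item never costs more than $B$. Hence an optimal item with markup $\hat\pi(M)$ lies in $I_i$. It is weakly preferred to every item of $M$, and it receives a strictly larger discount than any item with a lower markup. No such item can be optimal in $M^\epsilon$.
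\end{proof}

\begin{theorem}\label{t:exist}
For every $n$ and $\Lambda$, the game with $\Lambda$-private transactions has an equilibrium.
\end{theorem}

\begin{proof}
See Appendix~\ref{a:exist}.
\end{proof}

\subsection{Competition across dates: An overview}

Four observations lead to the main theorem.
\begin{enumerate}
\item A seller can always post a two-part tariff. However complex his screening problem is, this earns him a share of order $1/\ln n$ of the available surplus.
\item That surplus includes almost all the profit of the next $m$ sellers, since he could supply their goods slightly earlier. Take $m$ to be a large multiple of $\ln n$. Then, up to a small error, the profit remaining in the market must halve every $m$ periods. The total distortion after the first few sellers is therefore small.
\item Small distortions are not enough for efficiency, since every $D_i$ is zero in Proposition~\ref{p:obs}. What matters is how the consumer values a marginal unit. Under privacy she can adjust today's purchase and carry out the rest of her plan on almost the same terms. So she values the unit in light of what she will actually buy later.
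\item Small distortions then imply that her plan nearly satisfies the planner's first-order conditions. Concavity turns these into a bound on welfare. The first few sellers need a separate argument, because few rivals precede them.
\end{enumerate}

For the rest of this section, fix $\gamma\in[0,1/2)$, a privacy level $\Lambda\le n^\gamma$, and any equilibrium. The letter $C$ denotes a constant that may change from line to line. It depends only on preferences, costs, the prior, $\phi_1$ and $\gamma$. Until Theorem~\ref{t:main}, we take $n$ above a threshold that depends only on the same data. Set
\[
\ell=\ln n,\qquad \tau=\frac{\ell^2}{n},\qquad \Gamma=1+\Lambda\sqrt n,\qquad \eta=\sqrt{\tau/\Gamma},\qquad \rho=\sqrt{\tau\Gamma}.
\]
We will bound profits by $C\tau$ and the welfare loss by $C\rho$, using deviations of size $\eta$. Since $\gamma<1/2$, the number $\rho$ is bounded by a negative power of $n$. Hence
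\begin{equation}\label{e:scales}
\rho=\Gamma\eta=\tau/\eta,\qquad \ell^3\rho\to0,\qquad \tau\le\eta\le\rho\le1,\qquad \Lambda\ell\tau\le\ell\rho^2/\sqrt n\le\rho .
\end{equation}

\subsection{Equilibrium profits}

For $i\ge1$, let
\[
T_i=\frac Bn+\sum_{j>i}S_j .
\]
This is the surplus available to later sellers, plus a term that absorbs small errors. It is nonincreasing in $i$ and lies in $[B/n,nB]$.

\begin{lemma}\label{l:basic}
For every seller $i$:
\begin{enumerate}[(i)]
\item Almost surely $\pi_i=\hat\pi(M_i)\ge0$. Hence $\pi_i,R_i,D_i\le S_i$ and $|y_i|\le\bar y$. After a signal $s$, almost every menu that he uses maximizes $\E[\hat\pi(M)^+\mid s]$ over all menus $M$, and the maximum equals $\E[\pi_i\mid s]$.
\item $\Pi_i\ge F\Pr(S_i>F)$ for all $F>0$, and $\E S_i\le 2\ell\,\Pi_i+B/n^2$.
\item $\E|z|^2\le C$ and $\E[|z|T_i]\le C\ell\,\E T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
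(i) Given $s$, the menu is independent of the type and history. Therefore
\[
\E[\pi_i\mid s]\le\E[\hat\pi(M_i)^+\mid s]\le\sup_M\E[\hat\pi(M)^+\mid s]\le\E[\pi_i\mid s].
\]
The last step uses Lemma~\ref{l:tie}, since the seller could offer $M^\epsilon$. All three inequalities are thus equalities. The claims follow from $\pi_i\le\hat\pi(M_i)\le\hat\pi(M_i)^+$, from \eqref{e:split}, and from $p_i\le B$.

(ii) The first claim holds because he could offer the two-part tariff with fee $F$. Integrating it gives
\[
\E S_i=\int_0^B\Pr(S_i>F)\,dF\le \frac B{n^2}+\int_{B/n^2}^B\frac{\Pi_i}{F}\,dF=\frac B{n^2}+2\ell\,\Pi_i .
\]

(iii) The consumer never expects to spend more than $B$ in the future. By (i), she pays at least $\kappa$ per unit. So $\E_j\sum_{r>j}|y_r|\le\bar y$ for every $j$. When $|z_j|$ first exceeds a level $a\ge0$, it is at most $a+\bar y$. Markov's inequality at that time gives $\Pr(|z|>a+3\bar y)\le\frac12\Pr(|z|>a)$. Thus $\Pr(|z|>3q\bar y)\le2^{-q}$ for integers $q\ge0$, which bounds $\E|z|^2$. Now take $q=\lceil3\log_2n\rceil$. Since $|z|T_i\le n^2\bar yB$ and $T_i\ge B/n$,
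\[
\E[|z|T_i]\le 3q\bar y\,\E T_i+\bar yB/n\le(3q+1)\bar y\,\E T_i.\qedhere
\]
\end{proof}

The next lemma is where privacy does its work. It bounds the continuation value of a consumer whose history differs slightly from one on the equilibrium path. Call a signed measure $\xi$ \emph{small} if $2\Lambda\sqrt{n\ell}\,\|\xi\|\le1$. By \eqref{e:scales}, a bound of the form $\|\xi\|\le C\ell^2\eta$ makes $\xi$ small for large $n$.

\begin{lemma}\label{l:mimic}
Let $i\ge1$, and let $\xi$ be determined by the type and play through period $i$. Suppose that $\xi$ is small and that $z_i+\xi\in H_i$. Then, almost surely,
\begin{equation}\label{e:mimic}
V_i(z_i+\xi)-V_i(z_i)\ \ge\ \E_i[v(z+\xi)-v(z)]-6L\Lambda\sqrt n\,\|\xi\|^2-3\Lambda\|\xi\|\,\E_iT_i .
\end{equation}
In particular, the left side is at least $-C\|\xi\|(1+\Lambda\E_iT_i)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{a:mimic}.
\end{proof}

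When $\Lambda=0$, the lemma says that she can make the same later purchases at the same prices. When $\Lambda>0$, a change in her history also changes later signals. A bad signal can cost her only the rent at stake with that seller, which explains the term $T_i$.

We now compare a seller with his next $m=\lceil8\ell\rceil$ successors.

\begin{lemma}\label{l:undercut}
Let $1\le i<j\le\min\{i+m,n\}$ and $Y=y_{i+1}+\dots+y_j$. Then
\[
\sum_{r=i+1}^j\Pi_r\le\E D_i+\frac{Cm}{n}\,\E\bigl[|Y|(1+\Lambda T_j)\bigr].
\]
\end{lemma}

\begin{proof}
Let $\xi=Y\delta_i-\sum_{r=i+1}^jy_r\delta_r$, which moves these purchases to date $t_i$. Then $z_j+\xi=z_i+Y\delta_i$. Also $\|\xi\|\le m|Y|/n\le C\tau$, so $\xi$ is small. Use in turn the definition of $D_i$, inequality \eqref{e:skip}, and Lemma~\ref{l:mimic} in period $j$. For almost every realization of play,
\[
V_i(z_i)+D_i\ge V_i(z_i+Y\delta_i)\ge V_j(z_j+\xi)\ge V_j(z_j)-\frac{Cm}{n}|Y|(1+\Lambda\E_jT_j).
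\]
The first two inequalities hold for every bundle $Y$, so it does not matter that $Y$ is unknown in period $i$. Now take expectations. By \eqref{e:bellman}, $\E V_j(z_j)=\E V_i(z_i)+\sum_{r=i+1}^j\Pi_r$.
\end{proof}

Let $N=1+m\lceil\log_2n\rceil$, so that $N\le C\ell^2$. We call sellers $1,\dots,N$ \emph{early}.

\begin{proposition}\label{p:profit}
We have $\sum_{i>N}\Pi_i\le C\ell/n$. Moreover,
\begin{equation}\label{e:T}
\E T_N\le C\tau\qquad\text{and}\qquad\Lambda\,\E[(1+|z|)T_N]\le C\rho .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_a=\sum_{i>a}\Pi_i$, and fix $a\ge1$ with $a+m<n$. Sum Lemma~\ref{l:undercut} over $i=a+1,\dots,n-1$, with $j=\min\{i+m,n\}$. Each profit $\Pi_r$ with $r>a+m$ appears $m$ times, and the other profits are nonnegative. Each purchase appears at most $m$ times. Using $D_i\le S_i$, $T_j\le T_a$ and Lemma~\ref{l:basic}(iii), we get
\[
mP_{a+m}\le\E T_a+\frac{Cm^2}{n}\E\bigl[|z|(1+\Lambda T_a)\bigr]\le(1+C\Lambda\ell\tau)\,\E T_a+C\tau .
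\]
By \eqref{e:scales}, the coefficient on $\E T_a$ is at most $2$. By Lemma~\ref{l:basic}(ii),
\begin{equation}\label{e:TP}
\E T_a\le2\ell P_a+2B/n .
\end{equation}
Since $m\ge8\ell$, it follows that
\[
P_{a+m}\le\tfrac12P_a+C\ell/n .
\]
Expected payments are at most $B$, so $P_1\le B$. Iterating $\lceil\log_2n\rceil$ times gives $P_N\le C\ell/n$. Then \eqref{e:T} follows from \eqref{e:TP}, Lemma~\ref{l:basic}(iii) and \eqref{e:scales}.
\end{proof}

\subsection{Equilibrium consumption}

Let $g=v'(z)$ be marginal surplus at the consumer's realized plan. It is a random function of the date, and its components $g_c$ are bounded by $2L$ and are $2L$-Lipschitz. From now on, $Y=y_1+\dots+y_N$ denotes total early purchases.

We handle the early sellers as a block. The first seller could supply all of $Y$, or slightly less. The next lemma bounds the value of doing so.

\begin{lemma}\label{l:early}
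There is a random variable $X\ge0$, determined by the type and play through period $N$, with the following properties.
\begin{enumerate}[(i)]
\item For every event $A$ determined by the type and play in period 1,
\[
\E\Bigl[\ind_A\Bigl(X+\sum_{i=2}^N\pi_i\Bigr)\Bigr]\le\E[\ind_AD_1]+C\tau .
\]
\item Let $\epsilon\in[0,1]$ be determined by the type and play through period $N$, and suppose that $\epsilon|Y|\le\eta\max\{1,|Y|\}$. Then, almost surely,
\begin{equation}\label{e:early}
\begin{split}
0&\le\max_{y\ge0}V_1(y\delta_1)-V_1((1-\epsilon)Y\delta_1)\\
&\le X+\epsilon\langle\E_Ng,z_N\rangle+12L\Gamma\epsilon^2|Y|^2+3\Lambda\epsilon|Y|\,\E_NT_N .
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{a:early}.
\end{proof}

We can now show that any substantial welfare loss must originate with the first seller.

\begin{lemma}\label{l:loss}
For every event $A$ determined by the type and play in period 1,
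\[
\E\bigl[\ind_A(v^*_\theta-v(z))\bigr]\le\frac{\E[\ind_AD_1]}{\eta}+C\rho .
\]
\end{lemma}

\begin{proof}
By \eqref{e:taylor},
\begin{equation}\label{e:three}
v^*_\theta-v(z)\le\langle g,z^*_\theta\rangle-\langle g,z-z_N\rangle-\langle g,z_N\rangle .
\end{equation}
The first term reflects underconsumption and the other two reflect overconsumption. We bound each in turn.

Let $i>N$. Let $w$ be a vector determined by play through period $i$, with $y_i+w\ge0$ and $|w|\le C\eta$. By definition, $D_i\ge V_i(z_i+w\delta_i)-V_i(z_i)$. Lemma~\ref{l:mimic} and \eqref{e:taylor} then give
\begin{equation}\label{e:foc}
\E_i[g(t_i)\cdot w]\le D_i+6L\Gamma|w|^2+3\Lambda|w|\,\E_iT_N .
\end{equation}

\emph{First term.} Let $w$ consist of $\eta$ units of good $c$. Since $D_i\le T_N$, inequality \eqref{e:foc} implies
\[
\E_Ng_c(t_i)\le(1/\eta+3\Lambda)\,\E_NT_N+C\rho .
\]
Every date is within $N/n\le C\rho$ of some $t_i$ with $i>N$. As $g$ is Lipschitz, the same bound holds at every date, with a larger $C$. Since $|z^*_\theta|\le\bar y$, we obtain from \eqref{e:T} that
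\[
\E[\ind_A\langle g,z^*_\theta\rangle]\le\bar y\,\bigl((1/\eta+3\Lambda)\E T_N+C\rho\bigr)\le C\rho .
\]

\emph{Second term.} Take $w=-\eta y_i$ in \eqref{e:foc} and sum over $i>N$. Using $\sum_{i>N}D_i\le T_N$ and \eqref{e:T},
\[
-\E[\ind_A\langle g,z-z_N\rangle]\le\frac{\E T_N}{\eta}+6L\Gamma\eta\,\E|z|^2+3\Lambda\,\E[|z|T_N]\le C\rho .
\]

\emph{Third term.} Take $\epsilon=\eta$ in \eqref{e:early}. By Lemma~\ref{l:early}(i) and \eqref{e:T},
\[
-\E[\ind_A\langle g,z_N\rangle]\le\frac{\E[\ind_AX]}{\eta}+12L\Gamma\eta\,\E|z|^2+3\Lambda\,\E[|z|T_N]\le\frac{\E[\ind_AD_1]}{\eta}+C\rho .
\]
Substituting the three bounds into \eqref{e:three} proves the lemma.
\end{proof}

It remains to control $D_1$. We use the familiar principle that a monopolist does not distort the purchase of his most profitable customer. Let $\mu>0$ be the smallest positive probability of a pair $(\theta,s_1)$.

\begin{lemma}\label{l:top}
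The event $\{D_1=0,\ \pi_1\ge\Pi_1\}$ has probability at least $\mu$. If seller 1's signal reveals the type, then $D_1=0$ almost surely.
\end{lemma}

\begin{proof}
Fix a signal $s$ with positive probability, and a menu $M$ for which the conclusions of Lemma~\ref{l:basic}(i) hold. Among the types possible after $s$, take one who pays the highest markup, $\bar\pi$. Then $\bar\pi\ge\E[\pi_1\mid s]$.

Suppose that her distortion $D_1=S_1-R_1-\bar\pi$ is positive. Add to $M$ the two-part tariff with a fee $F\in(\bar\pi,\bar\pi+D_1)$. She strictly prefers to pay this fee. Every other possible type either still finds her old item optimal, or finds it optimal to pay $F>\bar\pi$. So $\E[\hat\pi(M)^+\mid s]$ rises strictly, contrary to Lemma~\ref{l:basic}(i). Hence $D_1=0$ for this type.

The second claim follows at once. For the first, choose $s$ with $\E[\pi_1\mid s]\ge\Pi_1$. Whichever menu is drawn, the corresponding type occurs together with $s$ with probability at least $\mu$.
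\end{proof}

\subsection{Privacy: Welfare and the division of surplus}

We say that consumers \emph{arrive well stocked} if the following condition holds.
\begin{enumerate}
\item[\textbf{A4}:] For every type and each of its efficient plans $z^*$, all components of $v'_\theta(z^*)(0)$ are negative.
\end{enumerate}
That is, given efficient later purchases, no good is worth its cost on the opening date. The condition says nothing about later dates, when efficient purchases may be large or lumpy.

\begin{theorem}\label{t:main}
Assume A1--A3 and fix $\gamma\in[0,1/2)$. There is a constant $C$ such that the following hold for every $n\ge2$, every $\Lambda\le n^\gamma$, and every equilibrium with $\Lambda$-private transactions. Let
\[
\rho=\ln n\,\sqrt{\frac{1+\Lambda\sqrt n}{n}},
\]
which tends to zero as $n\to\infty$.
\begin{enumerate}[(i)]
\item The sellers after the first $C\ln^2n$ earn at most $C\ln n/n$ in total.
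\item If seller 1 knows the type, as he does when consumers are identical, then
\[
W\ge W^*-C\rho\qquad\text{and}\qquad\sum_{i\ge2}\Pi_i\le\frac{C\ln^2n}{n}.
\]
\item If A4 holds then, whatever the sellers know about the type,
\[
W\ge W^*-C\rho\qquad\text{and}\qquad\sum_{i\ge1}\Pi_i\le\frac{C\ln^2n}{n},
\]
and each type $\theta$ has an expected payoff of at least $v^*_\theta-C\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Welfare, total profit and consumer payoffs lie in $[0,B]$. By enlarging $C$, we may therefore take $n$ large. Part (i) is Proposition~\ref{p:profit}.

Apply Lemmas~\ref{l:early}(i) and \ref{l:loss} to the sure event. Together with Proposition~\ref{p:profit}, they give
\begin{equation}\label{e:reduce}
W^*-W\le\frac{\E D_1}{\eta}+C\rho,\qquad\sum_{i\ge2}\Pi_i\le\E D_1+C\tau .
\end{equation}
Part (ii) follows, since $D_1=0$ by Lemma~\ref{l:top}.

For part (iii), we first claim that there is $\chi>0$ such that, for all types, goods $c$ and plans $h$,
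\begin{equation}\label{e:stocked}
v'_c(h)(0)\le-2\chi+C\,(v^*_\theta-v(h)).
\end{equation}
By \eqref{e:taylor}, the left side is a uniform limit of difference quotients of $v$. By \eqref{e:lip}, it is therefore continuous in $h$. The set of plans with $v(h)\ge-1$ is compact. So A4 implies that, for some $\chi>0$, the left side is at most $-2\chi$ whenever $v^*_\theta-v(h)$ is below some positive threshold. For all other plans, \eqref{e:stocked} holds with a large $C$ because $v'$ is bounded.

Next we show that $\Pi_1\le C\tau$. Let $A=\{D_1=0,\ \pi_1\ge\Pi_1\}$. In \eqref{e:early}, take $\epsilon=1$ if $|Y|\le\eta$, and $\epsilon=\eta/|Y|$ otherwise. Then $\epsilon|Y|=\min\{|Y|,\eta\}$. The plan $z_N$ is supported on dates below $N/n\le C\rho$. Hence \eqref{e:stocked} and the Lipschitz property of $g$ give
\begin{equation}\label{e:first}
0\le\max_{y\ge0}V_1(y\delta_1)-V_1((1-\epsilon)Y\delta_1)\le X-(2\chi-Q)\min\{|Y|,\eta\},
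\end{equation}
where
\[
Q=C\bigl(\E_N[v^*_\theta-v(z)]+\rho+\Lambda\E_NT_N\bigr)\ge0 .
\]
Since $D_1=0$ on $A$, Lemma~\ref{l:early}(i) gives $\E[\ind_AX]\le C\tau$. Likewise, Lemma~\ref{l:loss} and \eqref{e:T} give $\E[\ind_AQ]\le C\rho$. By Lemma~\ref{l:top}, $\Pr(A)\ge\mu$. Markov's inequality now shows that, for a suitable constant $C'$ and large $n$, the event
\[
A\cap\{X\le C'\tau\}\cap\{Q\le\chi\}
\]
has positive probability.

On this event, \eqref{e:first} implies $\chi\min\{|Y|,\eta\}\le C'\tau=C'\rho\eta<\chi\eta$. Thus $|Y|<\eta$ and $\epsilon=1$. The middle expression in \eqref{e:first} then equals $S_1$, so
\[
\Pi_1\le\pi_1\le S_1\le X\le C'\tau .
\]

Finally, $S_1$ depends only on the type, and each type has probability at least $\mu$. Lemma~\ref{l:basic}(ii) gives $S_1\le\Pi_1/\mu$ for every type. Hence $\E D_1\le C\tau$, and \eqref{e:reduce} yields the bounds on welfare and profits. The consumer's realized shortfall from $v^*_\theta$ is $v^*_\theta-v(z)+\sum_i\pi_i$. It is nonnegative and has mean at most $C\rho$. Its mean given any type is therefore at most $C\rho/\mu$.
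\end{proof}

Proposition~\ref{p:obs} and Theorem~\ref{t:main} determine the value of privacy when shopping is frequent. In cases (ii) and (iii), privacy raises welfare in the limit by exactly $W^*-W^o$. This is the entire social value of having any seller beyond the first. The comparison holds when sellers know tastes under both regimes, so it is due to the privacy of purchases alone.

\begin{remark}
Assumption A4 cannot be dropped from part (iii). Suppose that consumers are identical, $\Lambda=0$, costs are constant, and utility depends only on total purchases. It is then an equilibrium for seller 1 to sell the efficient bundle at its full value, and for all later sellers to offer nothing. The outcome is efficient, but seller 1 takes the surplus.
\end{remark}

\begin{remark}
A limit on the amount of data is no substitute for noise. Let consumers be identical, and fix a deterministic equilibrium path from Proposition~\ref{p:obs}. Tell each seller one bit: whether the history agrees with this path. If it does, he offers the item on the path. If it does not, he offers nothing. Then $V_i=v$ for all $i$, the consumer is willing to follow the path, and each seller earns the whole available surplus. So the observable outcome remains an equilibrium in the sense of Section~\ref{sec:model}.
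\end{remark}

\subsection{An example}

It is convenient here to rescale time to an interval $[0,\bar t\,]$. There is one type and one good, with unit cost $1/4$. The consumer's stock $x$ starts at $3$ and depreciates at rate $1$. Flow utility is $f(x)=x/(1+x)$.

Suppose that she holds a stock $x$ at date $t$ and never buys again. An extra unit is then worth
\begin{equation}\label{e:avg}
\int_t^{\bar t}e^{-(s-t)}f'\bigl(xe^{-(s-t)}\bigr)\,ds=\frac{f(x)-f(xe^{-(\bar t-t)})}{x}.
\end{equation}
At the opening date this is less than $f(3)/3=1/4$, so $W^o=0$. Further purchases can only lower marginal utility, so A4 holds. One feasible plan lets the stock fall to $1$ and then holds it there. That plan shows that $W^*\ge(\bar t-\ln3)/4-\ln2$, which exceeds $12$ when $\bar t=52$.

With observable consumption, each seller tops up the stock until \eqref{e:avg} is no greater than cost. Far from the final date, this equates \emph{average} utility $f(x)/x$ to $1/4$, as in an open-access fishery. The stock stays near $3$, and the flow surplus $f(x)-x/4$ is near zero. Flow surplus is largest when \emph{marginal} utility equals $1/4$, at $x=1$. So the consumer buys about three times the efficient steady-state amount, and welfare converges to zero.

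Now let sellers see her stock with Laplace noise of scale $n^{-0.4}$, rounded to a finite grid. In every equilibrium, both welfare and her own payoff converge to $W^*$.

\section{Concluding remarks}\label{sec:conc}

When shopping is frequent, sellers at nearby dates compete away each other's profits under either information regime. Information determines where the surplus goes. With exact purchase records it is dissipated. With slightly noisy records it is preserved, and it goes to the consumer, apart from any advantage held by the first seller. For regulation, the model suggests that protecting exact purchase histories can matter much more than protecting information about tastes.

Our results are asymptotic, and we do not rank the two regimes for a small number of sellers. We have not shown that the rates, or the exponent $1/2$, are sharp. The proof uses concavity, fresh noise for each seller, and the fact that the consumer knows her needs from the start. A sudden need would give the next seller an advantage like that of the first. The size of the resulting loss is an open question.

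\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{t:exist}}\label{a:exist}

We use the fixed point theorem of \citet{Glicksberg}. It states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

Let $\mathcal M_i$ be the set of menus contained in $I_i$, with the Hausdorff metric. Let $\Omega_i$ be the set of states $\omega=(\theta,h)$ with $h\in H_{i-1}$ and every past bundle of size at most $\bar y$. Both sets are compact. Let $\alpha_i$ assign a distribution on $\mathcal M_i$ to each signal. Let $\nu_i$ be a joint distribution of a state in $\Omega_i$, a signal, a menu in $\mathcal M_i$ and an item in $I_i$. With the weak topology, the profiles $(\alpha,\nu)=(\alpha_i,\nu_i)_{i\le n}$ form a compact convex set.

The profile $\alpha$ determines the functions $V_i$ through \eqref{e:bellman}. By backward induction and the maximum theorem, they are jointly continuous in $\alpha$ and the state. Hence $\hat\pi$ is upper semicontinuous, and $\check\pi$ is lower semicontinuous, in $(\alpha,\omega,M)$.

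Let $\sigma_1$ be the prior distribution of the state. For $i\ge2$, let $\sigma_i$ be the distribution on $\Omega_i$ obtained from $\nu_{i-1}$ by adding the chosen bundle to the history. It is continuous in $\nu$. Define
\[
\bar\Pi_i(\alpha,\nu)=\sum_s\ \sup_{M\in\mathcal M_i}\int\hat\pi(M)\,\phi_i(s\mid\omega)\,\sigma_i(d\omega).
\]
The integral is upper semicontinuous in $M$ by Fatou's lemma, so each supremum is attained. By Lemma~\ref{l:tie}, replacing $\hat\pi$ with $\check\pi$ leaves each supremum unchanged. After this replacement, the integral is lower semicontinuous in $(\alpha,\nu)$ for each $M$, by the portmanteau theorem. Hence $\bar\Pi_i$ is lower semicontinuous.

Let $\Phi_i(\alpha,\nu)$ be the set of pairs $(\alpha_i',\nu_i')$ such that, under $\nu_i'$:
\begin{enumerate}[(a)]
\item the state, signal and menu have distribution $\sigma_i(d\omega)\,\phi_i(s\mid\omega)\,\alpha'_i(dM\mid s)$;
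\item almost surely, the item belongs to the menu and is optimal given the function $V_i$ determined by $\alpha$;
\item the expected markup is at least $\bar\Pi_i(\alpha,\nu)$.
\end{enumerate}
These conditions are linear in $(\alpha_i',\nu_i')$, so the set is convex. To see that it is nonempty, take a maximizing menu for each signal. Let the consumer choose the lexicographically smallest of her optimal items with markup $\hat\pi$.

The graph is closed. Condition (a) passes to limits because $\phi_i$ is continuous and products of weakly convergent measures converge weakly. Condition (b) says that a nonnegative function has integral zero. That function is the distance from the item to the menu, plus the absolute gap between the item's payoff and the best payoff in the menu. It is jointly continuous in $\alpha$ and its other arguments, so (b) passes to limits. Condition (c) passes to limits because $\bar\Pi_i$ is lower semicontinuous.

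Take a fixed point of $\prod_i\Phi_i$. Let seller $i$ use $\alpha_i$. Let the consumer choose according to the conditional distribution of the item under $\nu_i$, given the state and menu. On the null set where this is not optimal, and at all other states and menus, let her choose her lexicographically smallest optimal item. By induction, the state, menu and item in period $i$ are distributed as under $\nu_i$. So seller $i$ earns at least $\bar\Pi_i$.

If he deviates to any menu $M$, his markup is at most $\hat\pi(M)^+\le\check\pi(M^\epsilon)/(1-\epsilon)$, and $M^\epsilon\in\mathcal M_i$. Letting $\epsilon\to0$ shows that no strategy earns him more than $\bar\Pi_i$. \qed

\subsection{Proof of Lemma~\ref{l:mimic}}\label{a:mimic}

Condition on the type and on play through period $i$, so that $\xi$ is fixed. Let a consumer with history $z_i+\xi$ choose from later menus exactly as the equilibrium strategy prescribes after the unperturbed play. Her history after period $j$ is then $z_j+\xi$. Let $\tilde\E$ denote expectation under the resulting distribution of later play. This strategy is feasible, so
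\begin{equation}\label{e:m1}
V_i(z_i+\xi)\ge\tilde\E[v(z+\xi)-v(z)]+\tilde\E\Bigl[v(z)-\sum_{j>i}\pi_j\Bigr].
\end{equation}
Put $a=\Lambda\|\xi\|$ and $b=a\sqrt n$. Since $\xi$ is small, $b\le1/(2\sqrt\ell)\le1$. If $a=0$, then $\tilde\E=\E_i$ and \eqref{e:mimic} is immediate. Suppose that $a>0$.

\emph{The change of measure.} Only the signal probabilities differ from those in equilibrium. So the new distribution has density
\[
\mathcal L=\exp\Bigl(\sum_{j>i}\lambda_j\Bigr),\qquad \lambda_j=\ln\frac{\phi_j(s_j\mid\theta,z_{j-1}+\xi)}{\phi_j(s_j\mid\theta,z_{j-1})},
\]
with respect to the equilibrium distribution. By \eqref{e:dp}, $|\lambda_j|\le a$ and $\E_{j-1}\exp(\lambda_j)=1$. Jensen's inequality gives $\E_{j-1}\lambda_j\le0$.

The lemma of \citet{Hoeffding} states that a random variable $\lambda$ with values in $[-a,a]$ satisfies $\E\exp(q\lambda)\le\exp(q\E\lambda+q^2a^2/2)$. Applying it period by period gives
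\[
\E_i\mathcal L^q\le\exp(q^2b^2/2)\qquad\text{for all }q\ge0 .
\]
Taking $q=2$, and then $q=1/b^2\ge1$, we obtain
\begin{gather}
\E_i|\mathcal L-1|\le\sqrt{\exp(2b^2)-1}\le3b,\label{e:m2}\\
\E_i[\mathcal L\,\ind_{\{\mathcal L>3\}}]\le\exp(1-q)\,\E_i\mathcal L^q\le\exp\Bigl(1-\frac1{2b^2}\Bigr)\le\frac3{n^2}.\label{e:m3}
\end{gather}

\emph{The first term of \eqref{e:m1}.} By \eqref{e:lip} and \eqref{e:m2},
\[
\tilde\E[v(z+\xi)-v(z)]\ge\E_i[v(z+\xi)-v(z)]-6Lb\|\xi\| .
\]

\emph{The second term of \eqref{e:m1}.} By \eqref{e:bellman}, $V_{j-1}(z_{j-1})=V_j(z_{j-1})+\E_{j-1}R_j$. Therefore
\[
v(z)-\sum_{j>i}\pi_j-V_i(z_i)=\sum_{j>i}\bigl(V_j(z_j)-\pi_j-V_{j-1}(z_{j-1})\bigr)=\sum_{j>i}\bigl(R_j-\E_{j-1}R_j\bigr).
\]
We have $0\le R_j\le S_j$ almost surely under both distributions, and $S_j$ is determined before period $j$. Hence
\[
\tilde\E_{j-1}R_j\ge\exp(-a)\,\E_{j-1}R_j\ge\E_{j-1}R_j-aS_j .
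\]
The second term of \eqref{e:m1} is thus at least $V_i(z_i)-a\,\tilde\E\sum_{j>i}S_j$. Since $\sum_{j>i}S_j\le nB$, inequality \eqref{e:m3} gives
\[
\tilde\E\sum_{j>i}S_j\le3\,\E_i\sum_{j>i}S_j+\frac{3B}{n}=3\,\E_iT_i .
\]
Combining the bounds on the two terms proves \eqref{e:mimic}. The last claim of the lemma follows from \eqref{e:lip} and $b\le1$. \qed

\subsection{Proof of Lemma~\ref{l:early}}\label{a:early}

Let $\beta=N|Y|/n$, and let $\epsilon$ be as in part (ii). Consider
\[
\xi=(1-\epsilon)Y\delta_1-z_N=-\epsilon z_N+(1-\epsilon)(Y\delta_1-z_N).
\]
It scales down the early purchases and moves the remainder to the opening date. We have $\|\xi\|\le\epsilon|Y|+\beta$. Since $|Y|\le N\bar y$, both terms are at most $C\ell^2\eta$. So $\xi$ is small, and $\Lambda\sqrt n\,\beta\le1$.

Apply \eqref{e:taylor} to the first part of $\xi$ and \eqref{e:lip} to the second. This gives
\[
v(z+\xi)-v(z)\ge-\epsilon\langle g,z_N\rangle-L\epsilon^2|Y|^2-2L\beta .
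\]
Also, $\Lambda\sqrt n\,\|\xi\|^2\le2\Lambda\sqrt n\,\epsilon^2|Y|^2+2\beta$. Let $G=\beta(14L+3\Lambda\E_NT_N)$, which does not depend on $\epsilon$. By \eqref{e:skip} and Lemma~\ref{l:mimic} in period $N$,
\begin{align*}
V_1((1-\epsilon)Y\delta_1)&\ge V_N(z_N+\xi)\\
&\ge V_N(z_N)-G-\epsilon\langle\E_Ng,z_N\rangle-12L\Gamma\epsilon^2|Y|^2-3\Lambda\epsilon|Y|\,\E_NT_N .
\end{align*}
This is \eqref{e:early}, with
\[
X=\max_{y\ge0}V_1(y\delta_1)-V_N(z_N)+G=V_1(z_1)+D_1-V_N(z_N)+G .
\]
Taking $\epsilon=0$ shows that $X\ge0$.

By \eqref{e:bellman}, $\E_1[V_N(z_N)-\sum_{i=2}^N\pi_i]=V_1(z_1)$. Hence
\[
\E_1\Bigl[X+\sum_{i=2}^N\pi_i\Bigr]=D_1+\E_1G .
\]
Finally, $G\ge0$, and Lemma~\ref{l:basic}(iii) and \eqref{e:T} give
\[
\E G\le\frac Nn\bigl(14L\,\E|z|+3\Lambda\,\E[|z|T_N]\bigr)\le C\tau .
\]
This proves part (i). \qed

\end{document}
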